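\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of strongly contracting polygonal billiards]{Sharp statistical stability of polygonal billiards with strongly contracting reflection laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

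\begin{abstract}
Del Magno, Lopes Dias, Duarte and Gaiv\~ao showed that, for a generic convex polygon and a smooth invertible reflection law with small Lipschitz constant, the ergodic SRB measures of the billiard correspond bijectively to the ergodic absolutely continuous invariant probabilities (acips) of the slap map. They asked whether the SRB measures converge to the acips. We prove that they do, at the rate $\eps\log(1/\eps)$ in the size $\eps$ of the perturbation, and that this rate is optimal. We obtain both the correspondence and the rate for all Lipschitz laws, under weaker hypotheses on the polygon that are generic among all simple polygons, convex or not. An explicit convex pentagon shows that hyperbolicity alone does not imply convergence. We also prove the conjecture of the same authors that every obtuse triangle has a unique SRB measure, with an even number of Bernoulli components.
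\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A contracting reflection law sends a particle that hits the boundary of a table at an angle $\theta$ from the normal away at an angle $f(\theta)$, where $f$ is a contraction fixing $0$. Such billiards were studied by Markarian, Pujals and Sambarino~\cite{MPS}. In a polygon without parallel sides facing each other they are uniformly hyperbolic~\cite{SRB}. If in addition $f$ is $C^2$ with $f'>0$, they have finitely many ergodic Sinai--Ruelle--Bowen (SRB) measures~\cite{Finite}.

Write $\Phi_{f,Q}$ for the billiard map of the polygon $Q$ with law $f$, and $\lambda(f)$ for the Lipschitz constant of $f$. For $f\equiv0$, the billiard in a polygon $P$ reduces to a piecewise affine map $\psi_P$ of the boundary, called the slap map. The problem is to recover the statistics of the 2-dimensional map $\Phi_{f,Q}$ from those of $\psi_P$ when
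\[
\eps=\lambda(f)+d(Q,P)
\]
is small.

The closest earlier result is the main theorem of Del Magno, Lopes Dias, Duarte and Gaiv\~ao~\cite{Source}. It assumes that $f$ is a $C^2$ embedding, and that $P$ is convex and satisfies Condition~(*): a slap trajectory leaving a non-acute vertex never meets a vertex again and is not eventually periodic. It gives a bijection between the ergodic acips of $\psi_P$ and the ergodic SRB measures of $\Phi_{f,Q}$, which matches the numbers of exact and Bernoulli components. Convergence of the measures is left there as an open question.

We replace Condition~(*) by two weaker hypotheses, defined in Section~\ref{se:main}. The first, $\rho(P)<1$, says that expansion beats the branching of slap trajectories at the vertices. The second, that $P$ is \emph{separated}, says that the exact components of $\psi_P$ have disjoint trapping neighbourhoods. Below, $\dist$ is the bounded Lipschitz distance, which metrizes weak-* convergence.

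\begin{theorem}\label{th:A}
Let $P$ be a simple polygon, not necessarily convex, with $\rho(P)<1$. There are $\delta,C>0$ such that the following hold for every Lipschitz law $f$ and every polygon $Q$ with $0<\eps<\delta$.
\begin{enumerate}
\item The map $\Phi_{f,Q}$ has no more ergodic SRB measures than $\psi_P$ has ergodic acips, and no more Bernoulli components than $\psi_P$ has exact components. The basins of the ergodic SRB measures cover a set of full volume.
\item Every SRB measure is within distance $C\eps\log(1/\eps)$ of an acip of $\psi_P$.
\item If $P$ is separated, there is a bijection $\nu\mapsto\mu_\nu$ from the ergodic acips to the ergodic SRB measures such that
\[
\dist(\mu_\nu,\nu)\le C\eps\log(1/\eps).
\]
The measure $\mu_\nu$ has as many Bernoulli components as $\nu$ has exact components. The Bernoulli components have pairwise disjoint supports and mix exponentially fast, uniformly in $f$ and $Q$.
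\end{enumerate}
\end{theorem}

The law $f$ need not be differentiable or injective. The next statement shows that Theorem~\ref{th:A} covers every polygon treated in~\cite{Source}, and also generic non-convex ones.

\begin{theorem}\label{th:B}
A simple polygon satisfying Condition~(*) is separated and has $\rho(P)<1$. Condition~(*) holds on a residual set of full measure in the space of all simple $n$-gons.
\end{theorem}

The rate in Theorem~\ref{th:A} cannot be improved, and the hypothesis $\rho(P)<1$ cannot be replaced by hyperbolicity. This is so even for a fixed table and a linear law.

\begin{theorem}\label{th:C}
Let $f_\sigma(\theta)=\sigma\theta$.
\begin{enumerate}
\item There are a triangle $P$ satisfying Condition~(*) and $c>0$ such that the SRB measure $\mu_\sigma$ of $\Phi_{f_\sigma,P}$ and the acip $\nu$ of $\psi_P$ satisfy $\dist(\mu_\sigma,\nu)\ge c\,\sigma\log(1/\sigma)$ for all small $\sigma>0$.
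\item There is a convex pentagon $P$ without parallel sides such that, for all small $\sigma>0$, the map $\Phi_{f_\sigma,P}$ has an ergodic SRB measure supported within distance $O(\sigma)$ of a fixed finite set.
\end{enumerate}
\end{theorem}

The paper~\cite{Source} proves uniqueness of the SRB measure for acute triangles and for generic triangles, and it ends with a conjecture about all obtuse triangles. We prove that conjecture.

\begin{theorem}\label{th:D}
For every triangle $P$ there is $\delta>0$ such that $\Phi_{f,Q}$ has a unique SRB measure whenever $f$ is a strictly monotone Lipschitz law and $\eps<\delta$. If $P$ is obtuse, this measure has an even number of Bernoulli components.
\end{theorem}

This does not follow from Theorem~\ref{th:A}, because some obtuse triangles violate $\rho(P)<1$. For those we use the monotonicity of $f$, and we prove uniqueness but not convergence. We do not claim that $\rho(P)<1$ is necessary for convergence at each individual polygon.

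To prove Theorem~\ref{th:A}, we construct a norm on measures in which a power of the billiard transfer operator is close to the finite-rank peripheral projection of the slap map. Several ingredients come from earlier work. The expansion condition and the growth lemma are standard for billiards~\cite{CM,Finite,Source}. Spectral stability of piecewise hyperbolic maps is due to Demers and Liverani~\cite{DL}, whose hypotheses exclude the degenerate map at $f=0$; Demers~\cite{De} treated such a degenerate limit for baker's maps. Atomic decompositions were applied to transfer operators of expanding maps by Arbieto and Smania~\cite{AS}. The argument producing $\eps\log(1/\eps)$ is Keller's~\cite{Ke}, and our lower bound adapts the transversality mechanism known for unimodal maps~\cite{Ba,LS}. Collapse of invariant measures onto a periodic singularity also goes back to~\cite{Ke}; see~\cite{BK} for recent work. For slap maps it is obtained in~\cite{Slap} by deforming a table with a ``doubling orbit''. Our pentagon has such an orbit, but the collapse is caused by the reflection law alone.

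Sections~\ref{se:maps} and~\ref{se:hyp} contain the definitions. Section~\ref{se:main} introduces the hypotheses, proves Theorem~\ref{th:B} and states the precise form of Theorem~\ref{th:A}. The proof of the latter occupies Sections~\ref{se:prelim} and~\ref{se:proof}. Theorem~\ref{th:D} is proved in Section~\ref{se:tri}, and Theorem~\ref{th:C} in Section~\ref{se:ex}.

\section{Billiard map and slap map}\label{se:maps}

\subsection{Polygonal billiards}
Fix a simple polygon $P$ of perimeter $1$, with sides $e_1,\dots,e_n$ and inner unit normals $\nn_1,\dots,\nn_n$. Let $X$ be the disjoint union of the closed sides, and let $M=X\times(-\pi/2,\pi/2)$. For a nearby $n$-gon $Q$, let $d(Q,P)$ be the largest distance between corresponding vertices. We identify each side of $Q$ affinely with the corresponding side of $P$. A point $(x,\theta)\in M$ is a particle leaving $x$ at an angle $\theta$ from the normal.

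A \emph{flight} is a segment that joins interior points of two sides of $Q$ and otherwise lies in the interior of $Q$. The trapezoid between two parallel flights from $e_i$ to $e_j$ has no point of $\partial Q$ in its interior, because $\partial Q$ is a simple closed curve. Hence the flights from $e_i$ to $e_j$ with a given angle $\theta$ start on an open interval, possibly empty. They map it affinely into $e_j$, and the reciprocal of the stretching factor is
\[
w_{ij}(Q,\theta)=c_{ij}(Q)\,\frac{\cos(\omega_{ij}(Q)-\theta)}{\cos\theta}.
\]
Here $\omega_{ij}(Q)-\theta$ is the angle of specular reflection, and $c_{ij}(Q)$ accounts for the identification of the sides. This function is smooth near $(P,0)$, where it takes the value $w_{ij}:=-\nn_i\cdot\nn_j$.

\subsection{Contracting reflection laws}
A \emph{law} is a function $f$ on $(-\pi/2,\pi/2)$ with $f(0)=0$ and Lipschitz constant $\lambda=\lambda(f)<1$. If $(x,\theta)$ starts a flight from $e_i$ to $y\in e_j$, set
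\[
\Phi(x,\theta)=\Phi_{f,Q}(x,\theta)=\bigl(y,f(\omega_{ij}(Q)-\theta)\bigr).
\]
The image of $\Phi$ lies in $K=X\times\Theta$, where $\Theta=[-2\eps,2\eps]$, so we work on $K$. Throughout, $\eps$ is smaller than a constant depending only on $P$, and $C$ denotes constants depending only on $P$.

A \emph{horizontal segment} is a set $\Gamma=I\times\{\theta\}$, with $I$ an interval in one side. Its length is $|\Gamma|$ and its length measure is $\mm_\Gamma$. A \emph{cylinder of order $k$} is the set of points that visit prescribed sides at the times $0,\dots,k$. A nonempty intersection of $\Gamma$ with such a cylinder is a \emph{piece of order $k$}. Each piece is a segment, which $\Phi^k$ maps affinely onto a horizontal segment. The reciprocal of the stretching factor is the \emph{weight} of the piece. All but countably many points of $\Gamma$ have an infinite forward orbit.

\subsection{Slap maps and chords}
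The slap map is defined by $\Phi_{0,P}(x,0)=(\psi_P(x),0)$. We need to record all its possible continuations at the vertices.

\begin{defn}
A \emph{chord} from $x\in e_i$ to $y\in e_j$ is a segment $[x,y]$ in the closed polygon $P$ with $y=x+t\nn_i$, $t\ge0$, and $w_{ij}\ge0$. We allow $t=0$ only at a vertex with internal angle at most $\pi/2$. The \emph{weight} of the chord is $w_{ij}$. A \emph{chain} is a sequence of chords, each starting at the point of $X$ where the previous one ends. The weight of a finite chain is the product of the weights of its chords.
\end{defn}

If $(Q,\theta)\to(P,0)$, every limit of flights from $e_i$ to $e_j$ with angle $\theta$ is a chord. Indeed, the limit lies in $P$ and has $w_{ij}\ge0$, and no flight joins the two sides adjacent to a reflex vertex near that vertex.

\section{Hyperbolic polygonal billiards}\label{se:hyp}

We say that $P$ satisfies (H) if all its chords have weight less than $1$. By the last observation, there is then $\bar w<1$ such that, for small $\eps$, all pieces of order $1$ in $K$ have weight at most $\bar w$. So the horizontal direction is uniformly expanded.

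\subsection{SRB measures}
A complex measure on $K$ is \emph{horizontal} if it is absolutely continuous with respect to the product of length on $X$ and some finite measure on $\Theta$. For a probability, this means that its conditional measures on horizontal lines are absolutely continuous.

\begin{defn}
An \emph{SRB measure} is an invariant horizontal probability. An ergodic SRB measure has $p$ \emph{Bernoulli components} if it is the average of $p$ mutually singular probabilities, permuted cyclically by $\Phi$, for each of which the natural extension of $\Phi^p$ is Bernoulli. The \emph{basin} of $\mu$ is the set of points whose empirical measures converge to $\mu$.
\end{defn}

This definition does not require $\Phi$ to be invertible. Remark~\ref{re:pesin} shows that it agrees with that of~\cite{Source} in the cases considered there.

\subsection{Expanding slap maps}
Under (H), the map $\psi_P$ is piecewise affine and expanding. Let $L$ be its transfer operator on densities. We identify absolutely continuous measures on $X$ with their densities. The following is classical~\cite{HK}, \cite[Chapters~7 and~8]{BG}.

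\begin{theorem}\label{th:1d}
There are mutually singular probabilities $\nu_1,\dots,\nu_N$ with densities of bounded variation, called the exact components, and a permutation $\tau$ with $L\nu_j=\nu_{\tau(j)}$, such that:
\begin{enumerate}
\item the ergodic acips are the averages of the $\nu_j$ over the cycles of $\tau$;
\item each $\supp\nu_j$ is a finite union of nondegenerate closed intervals, and different supports have disjoint interiors;
\item there are $r_0<1$ and a bounded projection $\Pi$ of $BV$ onto the span of the $\nu_j$, commuting with $L$, such that $\|L^k(1-\Pi)\|_{BV}\le Cr_0^k$.
\end{enumerate}
\end{theorem}

Since $\Pi=\lim_kL^{kN!}$, the operator $\Pi$ is positive and preserves integrals.

\section{Main results}\label{se:main}

\subsection{The hypotheses}
Let $W_m$ be the supremum over $x\in X$ of the total weight of the chains of $m$ chords starting at $x$. A chain of positive weight is determined by $x$ and the sides it visits. So $W_m$ is finite and $W_{m+k}\le W_mW_k$. Define
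\[
\rho(P)=\lim_{m\to\infty}W_m^{1/m}.
\]
A chord of weight $1$ and its reverse form a periodic chain. Therefore $\rho(P)<1$ implies (H).

\begin{defn}
A polygon satisfying (H) is \emph{separated} if there are pairwise disjoint compact sets $U_j\supset\supp\nu_j$ in $X$ such that every chord starting in $U_j$ ends in the interior of $U_{\tau(j)}$.
\end{defn}

If $N=1$, this is automatic: take $U_1=X$.

\begin{defn}
The polygon $P$ satisfies \emph{Condition~(*)} if no chain, viewed as a path in $P$, leaves a non-acute vertex and afterwards meets a vertex or becomes periodic.
\end{defn}

For convex polygons this is the condition of~\cite{Source}. For non-convex ones it also concerns chords that graze a reflex vertex. Theorem~\ref{th:B} follows from the next three propositions.

\begin{proposition}\label{pr:rho}
If no periodic chain of chords of positive weight meets a non-acute vertex, then $\rho(P)<1$.
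\end{proposition}

\begin{proof}
A chord of weight $1$ could be translated until it first contains a vertex, which would be non-acute. So (H) holds.

Suppose that two chords of positive weight start at the same point of $X$. Then the end of the shorter one is a vertex lying on both. If that vertex is acute, both chords end there, and a chain through either stays there without further branching. Only finitely many chords of positive weight contain a non-acute vertex, and by hypothesis no chain of positive weight uses one of them twice. So each such chain passes through a bounded number of branchings. Hence $W_m\le C\bar w^m$.
\end{proof}

The next proof follows the analysis of the boundary of the support in~\cite{Attr,Source}.

\begin{proposition}
Condition~(*) implies that $P$ is separated.
\end{proposition}

\begin{proof}
By (*), no chord contains two distinct vertices. No chord has weight zero either, since it could be prolonged along the whole of its final side. It follows that every chord is a limit of flights of the slap map between the same two sides: if it contains a vertex, move it slightly to the appropriate side.

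Put $S_j=\supp\nu_j$, and let $B$ be the finite set of boundary points in $X$ of the sets $S_j$. It contains no vertex and no interior point of any $S_j$. Let $B_0$ consist of the points of $B$ that are not reached by a chain leaving a non-acute vertex. We claim that $B_0$ is empty.

Let $y\in B_0$. By invariance, $y$ is the end of a chord starting at some $x\in\bigcup S_j$. Any such chord contains no vertex, so $\psi_P$ is a local homeomorphism at $x$. This gives $x\in B$, and then $x\in B_0$. Thus $\psi_P$ maps a subset of $B_0$ onto $B_0$. It therefore permutes $B_0$, and each point of $B_0$ has exactly one preimage in $\bigcup S_j$. Consequently, the invariant measure $\sum\nu_j$ gives the same mass to the balls about $y$ of radii $r$ and $r/a$ for all small $r$, where $a>1$ is the expansion along the cycle. This is impossible at a point in the support of a non-atomic measure, and the claim follows.

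By (*), the trajectory of each point of $B$ is therefore infinite and meets no vertex. Every chord starting in $S_j$ ends in $S_{\tau(j)}$: at interior points use the first paragraph, and at points of $B$ use continuity. A common point of two supports would then have its whole orbit in $B$. So the supports are disjoint.

Let $U_j$ be the union of $S_j$ and closed balls of small radii $r_y$ about its boundary points $y$. As $B$ contains no periodic orbit, we can arrange that $|\psi_P'(y)|r_y<r_{\psi_P(y)}$ whenever $\psi_P(y)\in B$. These sets have the required properties.
\end{proof}

\begin{proposition}
The simple $n$-gons violating Condition~(*) lie in a countable union of proper analytic subsets.
\end{proposition}

\begin{proof}
Use the lines $\{z:\nn_i\cdot z=c_i\}$ as coordinates, and discard the polygons having two parallel or perpendicular sides. Suppose that a path leaves the non-acute vertex $v=e_k\cap e_{k+1}$ in the direction $\nn_{i_0}$, and then hits the interiors of $e_{i_1},\dots,e_{i_m}$. On its $l$-th leg, $\det(\nn_{i_l},\cdot)$ has a constant value $z_l$. By induction,
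\[
z_l=\frac{\det(\nn_{i_0},v)}{A_l}+b_l,\qquad A_l=\prod_{j<l}\nn_{i_j}\cdot\nn_{i_{j+1}},
\]
where $A_lb_l$ is a polynomial in the coordinates. A failure of (*) gives one of countably many equations, of three types:
\[
z_m=\det(\nn_{i_m},v')\ \text{ for a vertex }v'\ne v;\qquad z_m=\det(\nn_{i_m},v),\ m\ge1;\qquad z_m=z_l,
\]
where in the last one $1\le l<m$ and $i_l=i_m$. It suffices to show that none is an identity.

Let $\nn_{k+1}\to\nn_k$ with $c_k\ne c_{k+1}$, the other normals being generic. Then $v$ tends to infinity in a direction orthogonal to $\nn_k$, while the $b_l$ and the other vertices stay bounded. An identity would therefore give, respectively,
\[
\nn_{i_0}\cdot\nn_k=0;\qquad \nn_{i_0}\cdot\nn_k=A_m\,\nn_{i_m}\cdot\nn_k;\qquad A_m=A_l,
\]
identically on $\{\nn_{k+1}=\nn_k\}$. The first is false. In the second, a comparison of zeros shows that the sequence $i_0,\dots,i_m,k$ changes value at most once when $k+1$ is identified with $k$. Then $i_1\in\{k,k+1\}$, which is impossible for a leg leaving $v$. The third forces $i_l,\dots,i_m\in\{k,k+1\}$. But no slap flight joins two sides that meet at a non-acute vertex.
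\end{proof}

\subsection{Statement of the main theorem}
Let $\pi\mu$ be the marginal of $\mu$ on $X$. We regard measures on $X$ as measures on $X\times\{0\}$. Let $\|\varphi\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant, and let $\dist(\mu,\nu)$ be the supremum of $|\mu(\varphi)-\nu(\varphi)|$ over $\|\varphi\|_{\rm Lip}\le1$.

\begin{theorem}\label{th:main}
Let $\rho(P)<1$. There are $\delta,C>0$ and $r<1$ such that the following hold for $0<\eps<\delta$.
\begin{enumerate}
\item The number of ergodic SRB measures of $\Phi$ is positive and at most the number of cycles of $\tau$. These measures have at most $N$ Bernoulli components in total. Their basins cover almost all of every horizontal segment of $M$.
\item For every SRB measure $\mu$ there is an acip $\nu$ of $\psi_P$ with
\begin{equation}\label{eq:rate}
\|\pi\mu-\nu\|_{L^1}+\dist(\mu,\nu)\le C\eps\log(1/\eps).
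\end{equation}
\item If $P$ is separated, there are exactly $N$ Bernoulli components $\mu_1,\dots,\mu_N$. They satisfy $\supp\mu_j\subset U_j\times\Theta$ and $\Phi_*\mu_j=\mu_{\tau(j)}$, and~\eqref{eq:rate} holds for each pair $\mu_j,\nu_j$. Moreover, for all $k\ge0$,
\[
\bigl|\mu_j(\varphi\cdot\chi\circ\Phi^k)-\mu_j(\varphi)\,\mu_{\tau^k(j)}(\chi)\bigr|\le Cr^k\|\varphi\|_{\rm Lip}\|\chi\|_{\rm Lip}.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{th:A} follows by averaging over the cycles of $\tau$. The slap map of a convex $n$-gon has at most $n$ ergodic acips~\cite{Slap}, so we also recover the bound $n$ of~\cite{Source}.

\subsection{Outline of the proof}
We build measures from horizontal segments and from dipoles, which are differences of two segments lying one above the other. In a suitable norm, short segments are contracted because $\rho(P)<1$, and dipoles are contracted because $\lambda$ is small. This gives quasi-compactness and the ergodic decomposition. On long segments, a bounded number of iterates of the billiard is close to the slap map, and this bounds the number of components from above. Separation bounds it from below.

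\section{Preliminary results}\label{se:prelim}

In this section $P$ satisfies (H), and $\LL=\Phi_*$ is the push-forward of measures on $K$.

\subsection{Dependence on the angle and on the table}

\begin{lemma}\label{le:L1}
Let $I\subset e_i$ be an open interval, and let $(Q,\theta)$ and $(Q',\theta')$ be close to $(P,0)$. Let $J,J'\subset e_j$ be the intervals reached by the corresponding flights from $I$, and let $w,w'$ be the corresponding values of $w_{ij}$. Then
\[
\|w1_J-w'1_{J'}\|_{L^1}\le C\Delta,\qquad \Delta=d(Q,Q')+|\theta-\theta'|.
\]
\end{lemma}

\begin{proof}
Interpolate linearly between the two parameters, and let $y\in J\setminus J'$. Being the end of a flight from $I$ is an open condition. At the first parameter where it fails for $y$, the limit of the flights contains a vertex or an endpoint of $I$. So at the initial parameter, the line of the flight to $y$ passes within $C\Delta$ of one of these $n+2$ points. The measure $w\,dy$ is comparable to the width measured across the flights. Hence $w|J\setminus J'|\le C\Delta$. The same holds with the roles exchanged, and $|w-w'|\le C\Delta$.
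\end{proof}

This estimate is uniform even for nearly tangential flights.

\subsection{Growth of segments}
Let $Z_k(\Gamma)$ be the sum of the weights of the pieces of order $k$ of $\Gamma$. Then $\LL^k\mm_\Gamma$ is a positive combination of length measures whose coefficients add up to $Z_k(\Gamma)$. Consider the following expansion condition.
\begin{itemize}
\item[(E)] There are $m\ge1$ and $\eta>0$ such that $Z_m(\Gamma)\le1/2$ for all $\Gamma\subset K$ with $|\Gamma|\le\eta$.
\end{itemize}
Under (E), we put $\gamma=2^{-1/m}$ and write $C_1$ for constants depending only on $P$, $m$ and $\eta$.

\begin{lemma}\label{le:growth}
Condition (E) implies $Z_k(\Gamma)\le C_1(\gamma^k+|\Gamma|)$ for all $k$ and all $\Gamma\subset K$. If $\rho(P)<1$, then (E) holds with the same $m$ and $\eta$ for all small $\eps$.
\end{lemma}

\begin{proof}
Cutting $\Gamma$ into parts of length at most $\eta$ gives $Z_m(\Gamma)\le\frac12+|\Gamma|/(2\eta)$. Apply this to the images of the pieces of order $k$. We get $Z_{k+m}(\Gamma)\le\frac12Z_k(\Gamma)+|\Gamma|/(2\eta)$. Since $Z_k\le(2n)^k$, the first claim follows.

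For the second, choose $m$ with $W_m<1/2$. If the claim failed, there would be a sequence of maps and segments with $\eps\to0$, $|\Gamma|\to0$ and $Z_m(\Gamma)>1/2$. Along a subsequence, the segments converge to a point $(x,0)$ and meet the same cylinders of order $m$. Each of these cylinders yields in the limit a different chain starting at $x$, and the weights converge. So $W_m\ge1/2$, a contradiction.
\end{proof}

\subsection{A norm on measures}
The closed horizontal segments of $K$, including points, form a compact space. Let $\BB(R)$ be the set of measures $\int\mm_\Gamma\,d\kappa(\Gamma)$, where $\kappa$ is a complex measure of total variation at most $R$. Put $\BB=\bigcup_R\BB(R)$. The horizontal measures form the closure of $\BB$ in total variation, as one sees by approximating densities by step functions. Horizontal probabilities can be approximated in this way by probabilities with $\kappa\ge0$. Every $u\in BV(X)$ belongs to $\BB(C\|u\|_{BV})$, and $\|\pi\mu\|_{BV}\le CR$ for $\mu\in\BB(R)$.

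An \emph{atom} is a measure of one of the following two kinds, with the indicated \emph{cost}:
\[
c(\mm_\Gamma)=|\Gamma|^{1/2},\qquad c\bigl(\mm_{I\times\{\theta\}}-\mm_{I\times\{\theta'\}}\bigr)=|\theta-\theta'|^{1/4}.
\]
An atom of the second kind is a \emph{dipole} with \emph{gap} $|\theta-\theta'|$. For $\mu\in\BB$, define
\[
\|\mu\|=\inf\Bigl\{\int c(a)\,d|\kappa|(a):\ \mu=\int a\,d\kappa(a)\Bigr\},
\]
where $\kappa$ ranges over the finite complex measures on the space of atoms. We have $|\mu(\varphi)|\le\|\varphi\|_{\rm Lip}\|\mu\|$, so this is a norm. Let $\widehat\BB$ be the completion. All the decompositions below depend measurably on the atom, so operator bounds need only be checked on atoms.

The length measures of two nearby segments differ by three atoms of small cost. Using a fine partition of unity on the space of segments, we see that weak convergence of the measures $\kappa$ implies norm convergence of $\int\mm_\Gamma\,d\kappa$. Thus \emph{each $\BB(R)$ is compact in norm}. In particular, it is weakly closed.

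\begin{lemma}\label{le:dipole}
Let $D$ be a dipole with gap $\Delta$. Then $\LL D$ is the sum of two parts:
\begin{enumerate}
\item at most $n$ dipoles, with gaps at most $\lambda\Delta$ and coefficients at most $2$;
\item a combination of at most $3n$ length measures, with total variation at most $C\Delta$ and total cost at most $C\Delta^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{le:L1}, the part of $\LL D$ over $e_j$ is
\[
w'\bigl(\mm_{J'\times\{\theta_j\}}-\mm_{J'\times\{\theta_j'\}}\bigr)+(w1_J-w'1_{J'})\otimes\delta_{\theta_j},\qquad|\theta_j-\theta_j'|\le\lambda\Delta.
\]
If $J$ or $J'$ is empty, we take $\theta_j=\theta_j'$. The function $w1_J-w'1_{J'}$ has at most three steps. A step of absolute height $h\le2$ and length $l$ has $hl\le C\Delta$, so it costs $hl^{1/2}\le C\Delta^{1/2}$.
\end{proof}

From now on, $\eps$ is so small that $2n\lambda^{1/4}\le1/2$.

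\begin{lemma}\label{le:LY}
Under (E), every atom $a$ satisfies $\|\LL^ka\|\le C_1\bigl(\gamma^{k/2}+c(a)\bigr)c(a)$. In particular, $\|\LL^k\|\le C_1$ for all $k$.
\end{lemma}

\begin{proof}
Let $a=\mm_\Gamma$, and let $\Gamma_i$ be the pieces of order $k$, with weights $w_i$. By the Cauchy--Schwarz inequality,
\[
\|\LL^ka\|\le\sum_iw_i\bigl(|\Gamma_i|/w_i\bigr)^{1/2}\le Z_k(\Gamma)^{1/2}|\Gamma|^{1/2}.
\]
Now apply Lemma~\ref{le:growth}. For a dipole with gap $\Delta$, iterate Lemma~\ref{le:dipole} and use the bound just proved:
\[
\|\LL^ka\|\le(2n)^k(\lambda^k\Delta)^{1/4}+C_1\sum_{l<k}(2n)^l(\lambda^l\Delta)^{1/2}\le2^{-k}c(a)+C_1c(a)^2.\qedhere
\]
\end{proof}

\subsection{Itineraries}
Let $\FF$ be the $\sigma$-algebra generated by the cylinders on the set of points with an infinite orbit. Let $|\mu|_*$ be the total variation of the restriction of $\mu$ to $\FF$. The next lemma does not use (E).

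\begin{lemma}\label{le:coupling}
A dipole $D$ with gap $\Delta$ satisfies $|D|_*\le C\Delta$. Hence $|\mu|_*\le C\|\mu\|$ on $\BB$. Moreover, all basins belong to $\FF$, and a two-sided orbit is determined by the sides it visits.
\end{lemma}

\begin{proof}
Let $v_k$ be the supremum of $\Delta^{-1}\sum_A|D(A)|$ over all dipoles, where $A$ runs over the cylinders of order $k$. Then $v_0=0$, and Lemma~\ref{le:dipole} gives $v_{k+1}\le2n\lambda v_k+C$. So $v_k$ is bounded, which proves the first two claims.

Suppose that two orbits in $K$ visit the same sides up to time $2k$. At time $l\le2k$, their angles differ by at most $\lambda^l$. The starting point of a flight is a function of its end and its angle, with Lipschitz constants $\bar w$ and $C$ respectively. So at time $k$ the orbits are within $\bar w^k+C\lambda^k$ of each other. This proves the last claim. It also shows that the upper and lower Birkhoff averages of a continuous function are uniform limits of $\FF$-measurable functions. Hence basins belong to $\FF$.
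\end{proof}

\subsection{Existence of SRB measures}

\begin{proposition}\label{pr:structure}
Assume (E).
\begin{enumerate}
\item The operator $\LL$ is quasi-compact on $\widehat\BB$.
\item The map $\Phi$ has finitely many ergodic SRB measures, and at least one. Every SRB measure is a convex combination of them, and their basins cover almost all of every horizontal segment of $M$.
\item Each ergodic SRB measure has finitely many Bernoulli components. These lie in $\BB(C_1)$. Together they form a basis of the sum $E$ of the eigenspaces of $\LL$ for the eigenvalues of modulus $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Quasi-compactness.} Choose $k$ and $t>0$ so that $C_1(\gamma^{k/2}+t)\le1/2$ in Lemma~\ref{le:LY}. In a representation of total cost at most $1$, the atoms of cost greater than $t$ contribute an element of $\BB(2/t)$. So $\LL^k$ maps the unit ball into the closed $1/2$-neighbourhood of a compact set. By Nussbaum's formula~\cite{Nu}, the essential spectral radius of $\LL^k$ is at most $1/2$. Since $\LL$ is power bounded, $E$ has finite dimension, and the spectral projection $\PP$ onto $E$ satisfies
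\begin{equation}\label{eq:gap}
\|\LL^k(1-\PP)\|\to0\quad\text{exponentially}.
\end{equation}
Here $\PP$ is a finite sum of operators $\lim_kk^{-1}\sum_{l<k}\zeta^{-l}\LL^l$ with $|\zeta|=1$. Since $\LL$ preserves total mass, $E\ne0$.

\emph{The space $E$.} By Lemma~\ref{le:growth}, the orbit of each $\mu\in\BB$ stays in some $\BB(R)$. So $\PP\BB\subset\BB$ by compactness, and $E=\PP\BB\subset\BB$ by density. The formula for $\PP$ shows that it is bounded for total variation. It therefore extends to all horizontal measures $\mu$, with values in $E$. By approximation and Lemma~\ref{le:coupling},
\begin{equation}\label{eq:conv}
\LL^k(\mu-\PP\mu)\to0\quad\text{weakly and in }|\cdot|_*.
\end{equation}
In particular, a horizontal measure with $\LL^p\mu=\zeta\mu$, where $p\ge1$ and $|\zeta|=1$, lies in $E$.

Let $0\ne\mu\in E$ satisfy $\LL\mu=\zeta\mu$, and write $\mu=g|\mu|$ with $|g|=1$. We have $|\mu|\le\LL|\mu|$ with equal masses, so $|\mu|$ is invariant. Equality in the triangle inequality then gives $g=\zeta\,g\circ\Phi$. Hence $g^l|\mu|\in E$ has eigenvalue $\zeta^l$ for every $l$, and $\zeta$ is a root of unity. Thus, for some $p_0$, the space $E$ consists of all horizontal measures invariant under $\Phi^{p_0}$.

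This space is closed under taking real and imaginary parts, Jordan decompositions, and restrictions to $\Phi^{p_0}$-invariant sets. Being finite-dimensional, it has as a basis the ergodic SRB measures of $\Phi^{p_0}$, which we call \emph{components}. The operator $\LL$ permutes the components. The averages over the cycles are the ergodic SRB measures of $\Phi$, and every SRB measure is a convex combination of them.

\emph{Basins.} The complement of the union of the basins is an invariant set in $\FF$, and it is null for every measure in $E$. By~\eqref{eq:conv}, it is null for every $\mm_\Gamma$ with $\Gamma\subset K$. Any other horizontal segment enters $K$ in one step.

\emph{The bound.} Let $\mu$ be a component, and approximate it in total variation by a probability $\mu'=\int\mm_\Gamma\,d\kappa$ with $\kappa\ge0$. The measures $\LL^{kp_0}\mu'$ approximate $\mu$ at least as well. By Lemma~\ref{le:growth}, they lie in $\BB(C_1)$ for large $k$. Hence $\mu\in\BB(C_1)$.

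\emph{The Bernoulli property.} Let $p$ be the period of the component $\mu$. For each cylinder $A$ of order $kp$, put $\mu_A=\LL^{kp}(\mu|_A)$. Lemma~\ref{le:growth} gives $\sum_A\|\mu_A\|\le C_1$, uniformly in $k$. Since $0\le\mu_A\le\mu$, we have $\PP\mu_A=\lim_l\LL^{lp_0}\mu_A=\mu(A)\mu$. By~\eqref{eq:gap} and Lemma~\ref{le:coupling},
\[
\sup_k\sum_A\bigl|\LL^{lp}\mu_A-\mu(A)\mu\bigr|_*\to0\qquad(l\to\infty).
\]
This says that the partition into cylinders of order $p$ is weak Bernoulli for $(\Phi^p,\mu)$. By Lemma~\ref{le:coupling}, it generates the natural extension. An invertible system with a weak Bernoulli generator is Bernoulli~\cite{FO}.
\end{proof}

\begin{remark}\label{re:pesin}
In~\cite{Source}, following Pesin~\cite{Pe}, an SRB measure is required to be carried by orbits that approach the singular sets at most at a small exponential rate, and to have absolutely continuous conditional measures on local unstable manifolds. These manifolds are horizontal segments, so such a measure is horizontal.

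Conversely, let $f$ be a $C^2$ embedding, and suppose that $P$ has no chord of weight zero. This is the case under (*) and for obtuse triangles. Let $\mu$ be an SRB measure given by Proposition~\ref{pr:structure}. The singular set of $\Phi$ consists of finitely many Lipschitz graphs over the $\theta$-axis and the lines $|\theta|=\lambda\pi/2$, which $\supp\mu$ avoids. Since $\mu\in\BB$, its $t$-neighbourhood has measure $O(t)$. The same holds for the singular set of $\Phi^{-1}$, because $\Phi$ is injective with bi-Lipschitz branches. The Borel--Cantelli lemma gives the first requirement. The second follows because a horizontal line contains only countably many maximal unstable segments. So the two notions agree.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

Assume that $\rho(P)<1$. By Lemma~\ref{le:growth}, Proposition~\ref{pr:structure} applies, and the constants $C_1$ depend only on $P$. Put $q=N!$, and define
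\[
\LL_0\mu=(L\pi\mu)\otimes\delta_0,\qquad\Pi_0\mu=(\Pi\pi\mu)\otimes\delta_0.
\]
Both operators vanish on dipoles, and $\|\LL_0^l\Pi_0\mm_\Gamma\|\le C|\Gamma|$ for all $l\ge0$. In particular, $\Pi_0$ is a projection of $\widehat\BB$ of rank $N$ and norm at most $C$.

\subsection{Comparison with the slap map}
Apply Lemma~\ref{le:L1} to $(Q,\theta)$ and $(P,0)$, and decompose as in Lemma~\ref{le:dipole}. This gives
\begin{equation}\label{eq:onestep}
\|(\LL-\LL_0)\mm_\Gamma\|\le C\eps^{1/4},\qquad\|\pi\LL\mm_\Gamma-L\pi\mm_\Gamma\|_{L^1}\le C\eps.
\end{equation}

\begin{lemma}\label{le:close}
For every $t>0$ there is a positive multiple $k$ of $q$ such that, for all sufficiently small $\eps$,
\[
\|\LL^{k+l}-\LL_0^l\Pi_0\|\le t\qquad(0\le l<q).
\]
\end{lemma}

\begin{proof}
Let $s>0$. If $c(a)\le s$, then Lemma~\ref{le:LY} gives
\[
\|(\LL^{k+l}-\LL_0^l\Pi_0)a\|\le C(\gamma^{k/2}+s)\,c(a).
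\]
This covers all dipoles when $\eps$ is small. Now let $a=\mm_\Gamma$ with $c(a)>s$. The identity $\LL^j-\LL_0^j=\sum_{i<j}\LL^{j-1-i}(\LL-\LL_0)\LL_0^i$, together with~\eqref{eq:onestep} and Theorem~\ref{th:1d}, gives
\[
\|(\LL^{k+l}-\LL_0^l\Pi_0)a\|\le C\bigl(n^{k+q}\eps^{1/4}+r_0^k\bigr)\,c(a)/s.
\]
Choose first $s$, then $k$, and then $\eps$.
\end{proof}

\subsection{The number of SRB measures}
On the circle $|z|=1/2$, the resolvent of $\Pi_0$ is $\Pi_0/(z-1)+(1-\Pi_0)/z$, which has norm at most $C$. Take $t<1$ small in Lemma~\ref{le:close}. By the Neumann series, the resolvent of $\LL^k$ exists on this circle and is uniformly close to that of $\Pi_0$. Let $\PP'$ be the spectral projection of $\LL^k$ for the exterior of the circle. It is close to $\Pi_0$, so it has rank $N$, and the contour integral gives
\begin{equation}\label{eq:unif}
\|\LL^{kl}(1-\PP')\|\le C2^{-l}\qquad(l\ge0).
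\end{equation}
The range of $\PP'$ contains $E$. So there are at most $N$ Bernoulli components, and all their periods divide $q$.

The operator $\Pi_1=q^{-1}\sum_{l<q}\LL_0^l\Pi_0$ has rank equal to the number of cycles of $\tau$. If $\LL\mu=\mu$, then Lemma~\ref{le:close} gives $\|\mu-\Pi_1\mu\|\le t\|\mu\|$. So $\Pi_1$ is injective on the span of the ergodic SRB measures. With Proposition~\ref{pr:structure}, this proves~(1).

\subsection{The rate of convergence}
Let $\mu$ be a convex combination of Bernoulli components, and put $u=\pi\mu$. All the measures $\LL^j\mu$ lie in $\BB(C)$. As $L$ is a contraction of $L^1$, \eqref{eq:onestep} gives
\[
\|\pi\LL^j\mu-L^ju\|_{L^1}\le Cj\eps.
\]
If $q$ divides $j$, then $\LL^j\mu=\mu$ and $\|L^ju-\Pi u\|_{L^1}\le Cr_0^j$. Taking $j$ of order $\log(1/\eps)$, we obtain
\begin{equation}\label{eq:Pi}
\|u-\Pi u\|_{L^1}\le C\eps\log(1/\eps).
\end{equation}
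If $\mu$ is $\Phi$-invariant, we also have $\|u-L^lu\|_{L^1}\le C\eps$ for $l<q$. So~\eqref{eq:Pi} remains true with $\Pi u$ replaced by the acip $q^{-1}\sum_{l<q}L^l\Pi u$. Since $\dist(\mu,\pi\mu)\le2\eps$, this proves~(2).

\subsection{Bernoulli components of separated polygons}
Let $P$ be separated. Limits of flights are chords, so $\Phi$ maps $U_j\times\Theta$ into $U_{\tau(j)}\times\Theta$ for small $\eps$. Therefore $\PP\nu_j=\lim_l\LL^{lq}\nu_j$ is supported in $U_j\times\Theta$. Each of these $N$ disjoint sets thus carries a Bernoulli component. By~(1), it carries exactly one, say $\mu_j$, and there are no others. It follows that $\LL\mu_j=\mu_{\tau(j)}$.

The probability $\Pi\pi\mu_j$ is supported in $U_j$, so it equals $\nu_j$. Thus~\eqref{eq:Pi} gives~\eqref{eq:rate} for the pair $\mu_j,\nu_j$.

Finally, $\dim E=N$, so $\PP'=\PP$. A Lipschitz function has bounded variation on each segment, so $\varphi\mu_j\in\BB(C\|\varphi\|_{\rm Lip})$. The measure $\PP(\varphi\mu_j)\in E$ is supported in $U_j\times\Theta$, so it equals $\mu_j(\varphi)\mu_j$. The bound on correlations now follows from~\eqref{eq:unif}. This proves~(3). \qed

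\section{Billiards in triangles}\label{se:tri}

The slap map of every triangle has a unique acip~\cite[Theorem~1.2]{Slap}. So Theorem~\ref{th:main} gives a unique SRB measure whenever $\rho(P)<1$. By Proposition~\ref{pr:rho}, this applies to acute triangles. It also applies to right triangles, where a chain of positive weight through the right angle goes on to an acute vertex and stays there.

Now let $P$ be obtuse. Call the longest side the \emph{base} and the other two the \emph{legs}. For small $\eps$, orbits in $K$ alternate between the base and the legs. So the number of Bernoulli components of an ergodic SRB measure is even. To prove Theorem~\ref{th:D}, it remains to verify (E) and uniqueness when $\rho(P)\ge1$. The notation introduced in each of the last two sections is local to it.

\subsection{The slap map of an obtuse triangle}
Rescale so that the base lies on the horizontal axis and the apex is $(0,1)$. Let $\alpha,\beta$ be the left and right base angles, and put $p=\tan\alpha$, $q=\tan\beta$, $a=1+p^2$, $b=1+q^2$. On the base, $\psi_P^2$ is the Lorenz map $T$ with branches
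\[
T_L(x)=ax+p\quad(x\le0),\qquad T_R(x)=bx-q\quad(x\ge0).
\]
Chains correspond to orbits of $T$ in which both branches are allowed at $0$. If the orbit of $0$ beginning with $L$ returns to $0$, let $u$ be its itinerary up to the first return, and let $A$ be the product of the slopes along it. Define $v$ and $B$ in the same way for $R$. We call $u$ and $v$ the \emph{loops}.

The next proof uses the usual renormalizations of Lorenz maps; compare~\cite{CD}.

\begin{lemma}\label{le:lorenz}
Let $a,b>1$ and $p,q>0$ be arbitrary, and suppose that both loops exist. Then $1/A+1/B\le1$. If equality holds, then, possibly after exchanging left and right, there are words $\sL,\sR$ beginning with $L,R$ respectively, and $k\ge0$, such that
\begin{equation}\label{eq:words}
u=\sL\sR,\qquad v=\sR\sL u^k\sL.
\end{equation}
In that case there are also points $z_l\in[-q,0)$ with $z_l\to0$ whose itinerary up to the first visit to $0$ is $u^l\sL$.
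\end{lemma}

\begin{proof}
Since both loops exist, $T_L(-q)>-q$ and $T_R(p)<p$. So $[-q,p]$ is invariant. We argue by induction on the total length of $u$ and $v$.

Suppose that $p>aq$. Then, in $[-q,p]$, each $L$ is followed by $R$. Since $bp>q$, the pair $(T_RT_L,T_R)$ is of the same type. It has shorter loops and the same $A,B$. The conclusions for this pair give those for $T$ by the substitution $L\mapsto LR$. The case $q>bp$ is symmetric.

In the remaining case, put
\[
S=ab,\qquad\xi=\frac{bp-q}{S-1}\ge0,\qquad\xi'=\frac{aq-p}{S-1}\ge0.
\]
The numbers $\xi,\xi'$ are not both zero. We have $T_L(-\xi)=\xi'$, $T_R(\xi')=-\xi$, and
\[
T_RT_L(x)=Sx+(S-1)\xi,\qquad T_LT_R(x)=Sx-(S-1)\xi'.
\]
If $(S-1)\xi\le\xi'$ and $(S-1)\xi'\le\xi$, then $\xi,\xi'>0$. The pair $(T_RT_L,T_LT_R)$ then preserves $[-\xi,\xi']$ and equals $T^2$ there. The induction applies again, with the substitution $L\mapsto LR$, $R\mapsto RL$.

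Otherwise, by symmetry, we may assume that $h=(S-1)\xi'-\xi>0$. After $RL$, the orbit of $0$ is at $-\xi-h$. Points between $-p/a=-\xi-\xi'/a$ and $-\xi$ follow $LR$, which multiplies their distance from $-\xi$ by $S$. Let $k\ge0$ be minimal with $S^kh\ge\xi'/a$. Then $v$ begins with $RL(LR)^kL$, while $u$ begins with $LR$. Hence
\[
A\ge S,\qquad B\ge S^{k+1}a\ge\frac{S\xi'}{h}\ge\frac S{S-1}.
\]
This proves the inequality. Equality forces $\xi=0$, $u=LR$ and $v=RL(LR)^kL$. In that case take $z_l=-S^{-l}p/a$.
\end{proof}

Call $P$ \emph{critical} if both loops exist and $1/A+1/B=1$. If $P$ is not critical, choose $1<t<\min(a,b)$ with $t^{|u|}/A+t^{|v|}/B<1$, omitting the term of a missing loop. An orbit of length $m$ consists of a forced initial part, some loops, and one of at most two final parts. Summing a geometric series, we find that the total weight of these orbits from a given point is $O(t^{-m})$. So \emph{every non-critical obtuse triangle has $\rho(P)<1$}.

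Critical triangles exist, and their loops force $\rho(P)\ge1$. For instance, let $a>1$ solve $a^4=a+1$, and let $b=a^2$. Then $u=LR$, $v=RLL$, $A=a^3$ and $B=a^4$.

For the rest of this section, $P$ is critical with loops~\eqref{eq:words}, and $f$ is strictly monotone.

\subsection{The return map to the base}
Position $Q$ as above. Describe a flight leaving the base by its angle $\vartheta\in\Theta$ from the vertical, positive to the right, and by the abscissa $x$ at which its line reaches height $1$. It hits the left leg if $x<0$ and the right leg if $x>0$. For $x\le0$, the map $G=\Phi^2$ is given by
\begin{equation}\label{eq:G}
\begin{gathered}
y=\frac{x}{1-p\tan\vartheta},\qquad\theta=f_1(\alpha+\vartheta),\qquad\vartheta'=f_2(\alpha+\theta),\\
x'=y+(1+py)\tan(\alpha+\theta)+\tan\vartheta'.
\end{gathered}
\end{equation}
Here $\alpha$ and $p$ are those of $Q$, and $f_1,f_2$ are $f$ and $-f(-\,\cdot)$ in some order. For $x\ge0$, replace $\alpha,p$ by $-\beta,-q$. We allow both branches on the line $x=0$. The branches are affine in $x$, Lipschitz in $\vartheta$, and $O(\eps)$-close to those of $T$, as are their slopes.

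Write $\vartheta'=F_L(\vartheta)$ or $F_R(\vartheta)$ according to the branch. These two maps are strictly increasing, and their values have opposite signs. Let $F_w$ denote their composition along a word $w$, with the first letter applied first.

\begin{lemma}\label{le:cone}
Let two orbits start at $(0,\vartheta_1)$ and $(0,\vartheta_2)$, with $\vartheta_1<\vartheta_2$, and follow the same nonempty word. Let $\Delta x,\Delta\vartheta$ be the final differences, second minus first. Then $\Delta x>0$ if $f$ is increasing, and $\Delta x<0$ if $f$ is decreasing. Moreover, $|\Delta\vartheta|\le\lambda|\Delta x|$.
\end{lemma}

\begin{proof}
At the first step, $y=0$ in~\eqref{eq:G}. So $\Delta x'/\Delta\theta$ is $a+O(\eps)$ or $b+O(\eps)$, and $|\Delta\vartheta'|\le\lambda|\Delta\theta|$. This gives the claims for one letter. At each later step, $|\Delta\vartheta|\le\lambda|\Delta x|$ implies $\Delta x'/\Delta x\ge\min(a,b)-C\eps>1$, while $|\Delta\vartheta'|\le|\Delta\vartheta|$.
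\end{proof}

\begin{lemma}
The map $\Phi$ satisfies (E), with $m,\eta$ depending on $f$ and $Q$.
\end{lemma}

\begin{proof}
Let $s>1$ be a lower bound for the slopes of $G$, and choose $l$ with $s^l>2$. Call a state $(0,\vartheta)$ \emph{quick} if one of its orbits returns to $x=0$ within $l$ steps. By Lemma~\ref{le:cone}, each word produces a return for at most one $\vartheta$. So there are at most $2^{l+1}$ quick states.

Let $N_j$ be the number of orbits of length $j$ from a given state. They end at distinct states, because $F_L$ and $F_R$ are injective with disjoint images. So during $l$ consecutive steps there are at most $l2^{l+1}$ branchings at quick states. After any other branching, the two resulting orbits do not branch again during these steps. Hence $N_{j+l}\le2(N_j+l2^{l+1})$, and $N_{jl}s^{-jl}\to0$ uniformly in the initial state.

For fixed $j$, every point close enough to a given state follows one of these $N_{jl}$ itineraries. By compactness, $Z_{2jl}(\Gamma)$ is as small as we wish if $j$ is large and $\Gamma$ is a sufficiently short segment over the base. A short segment over a leg is mapped to one short segment over the base, and (E) follows.
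\end{proof}

So Proposition~\ref{pr:structure} applies, and only uniqueness remains. We need one combinatorial fact.

\begin{lemma}\label{le:between}
If $l$ is large, depending only on $P$, then every value of $F_{u^l\sL}$ lies between any value of $F_{u^l}$ and any value of $F_{v^l}$.
\end{lemma}

\begin{proof}
Take two words, neither of which is a suffix of the other, and read them from the end. The first difference determines the order of the images of the corresponding maps. Up to a global reversal, this order is the same for every pair of increasing interval maps with disjoint images. So it suffices to show that the three images are disjoint and in the stated order for $F_L(t)=(t+2)/3$ and $F_R(t)=t/3$ on $[0,1]$.

In this model, $F_\sL$ and $F_\sR$ do not commute, because $\sL\sR\ne\sR\sL$. So their fixed points are distinct. They map the interval $H$ between these points onto disjoint subintervals, say with $F_\sR(H)<F_\sL(H)$. Let $t_u,t_v\in H$ be the fixed points of $F_u,F_v$. Since $t_u\in F_\sR(H)$, \eqref{eq:words} gives
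\[
t_u<F_\sL(t_u)=F_\sL F_u^k(t_u)<F_\sL F_u^k\bigl(F_\sL F_\sR(t_v)\bigr)=t_v.
\]
As $l\to\infty$, the three images shrink to $t_u$, $F_\sL(t_u)$ and $t_v$.
\end{proof}

\subsection{Uniqueness for critical triangles}
Suppose that there is a sequence of maps with $\eps\to0$, each having two distinct ergodic SRB measures. The symbol $o(1)$ refers to this sequence.

Call a segment over the base \emph{$\mu$-typical} if almost all its points are in the basin of the ergodic SRB measure $\mu$. Such segments exist: since $\mu\in\BB$, its conditional densities on horizontal lines have bounded variation, so they are positive on some interval. Subsegments of typical segments are typical, and so are their images under branches of $G$. By Lemma~\ref{le:coupling}, if $I\times\{\vartheta_1\}$ and $I\times\{\vartheta_2\}$ are typical for different measures, then
\begin{equation}\label{eq:overlap}
|I|\le C|\vartheta_1-\vartheta_2|.
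\end{equation}
Passing from arc length to the coordinate $x$ affects only the constant.

Fix $\eta_0>0$ so that, for small $\eps$, the set $[-\eta_0,0]\times\Theta$ follows $u$ and $[0,\eta_0]\times\Theta$ follows $v$. Let $d_u(\vartheta)$ and $d_v(\vartheta)$ be the $x$-coordinates of the images of $(0,\vartheta)$ along these words. By Lemma~\ref{le:cone}, they are monotone in the same direction, and
\begin{equation}\label{eq:du}
|F_u(\vartheta_1)-F_u(\vartheta_2)|\le\lambda|d_u(\vartheta_1)-d_u(\vartheta_2)|.
\end{equation}
Let $\ell(\mu)$ be the supremum of the lengths of the $\mu$-typical segments. Call $\mu$ \emph{large} if $\ell(\mu)\ge\eta_0$, and \emph{small} otherwise. After passing to a subsequence, each of our two measures is always large or always small.

\emph{Large measures.} Every interval has a first $T$-iterate containing $0$ in its interior, since until then its length grows geometrically. Apply this to a finite family of intervals such that every interval of length $\eta_0/2$ contains one of them. By continuity, there is $\eta_1>0$, depending only on $P$, such that every large measure has a typical segment $[-\eta_1,\eta_1]\times\{\vartheta\}$. By~\eqref{eq:overlap}, our two measures cannot both be large.

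\emph{Small measures.} Let $\mu$ be small and put $\ell=\ell(\mu)$. Call a sequence of typical segments \emph{maximal} if their lengths are $(1+o(1))\ell$. A maximal segment crosses $x=0$, since otherwise its image would be longer than $\ell$. Write it as $(-\ell_-,\ell_+)\times\{\vartheta\}$. The images of its two parts along $u$ and $v$ are typical, so
\[
A\ell_-\le(1+o(1))\ell,\qquad B\ell_+\le(1+o(1))\ell.
\]
Since $1/A+1/B=1$, we get $\ell_-=(1/A+o(1))\ell$ and $\ell_+=(1/B+o(1))\ell$. So both images are again maximal, and are cut by $x=0$ in the same proportions. The right end of the first is $d_u(\vartheta)$, and the left end of the second is $d_v(\vartheta)$. Therefore
\begin{equation}\label{eq:scale}
d_u(\vartheta)=(1/B+o(1))\ell,\qquad d_v(\vartheta)=-(1/A+o(1))\ell.
\end{equation}

\emph{Two small measures.} Take maximal segments for the two measures, with scales $\ell_1,\ell_2$. Since $d_u$ and $d_v$ are monotone in the same direction, the opposite signs in~\eqref{eq:scale} force $\ell_1/\ell_2\to1$. The two $u$-images then overlap in the coordinate $x$ over a length $(1+o(1))\ell_1$. By~\eqref{eq:du}, their angles differ by $o(\ell_1)$. This contradicts~\eqref{eq:overlap}.

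\emph{One large and one small measure.} Fix $l$ as in Lemma~\ref{le:between}, with $|z_l|<\eta_1$. Follow a neighbourhood of $z_l$ along $u^l\sL$. This gives a segment $[-\eta_2,\eta_2]\times\{\vartheta\}$ that is typical for the large measure, where $0<\eta_2\le\eta_0$ depends only on $P$, and $\vartheta$ is a value of $F_{u^l\sL}$.

The small measure, of scale $\ell$, has maximal segments whose angles are values of $F_{u^l}$ and of $F_{v^l}$. By Lemma~\ref{le:between}, the monotonicity of $d_u$ and~\eqref{eq:scale}, we get $d_u(\vartheta)=(1/B+o(1))\ell$. So the $u$-image of $[-\eta_2,0]\times\{\vartheta\}$ overlaps the $u$-image of a maximal segment over a length at least $(\eta_2/\eta_0-o(1))\ell$. By~\eqref{eq:du}, their angles differ by $o(\ell)$. This again contradicts~\eqref{eq:overlap}, and Theorem~\ref{th:D} is proved. \qed

\section{Billiards in isosceles triangles and pentagons}\label{se:ex}

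In this section $Q=P$ and $f(\theta)=\sigma\theta$, except in Remark~\ref{re:sep}. We prove Theorem~\ref{th:C}.

\subsection{The rate is optimal}
Let $P$ be isosceles, with legs of length $1$ and base angles $\alpha<\pi/4$. Put $s=1/\cos^2\alpha\in(1,2)$. Identify the two legs by the symmetry. Describe a state on a leg by $z=(r,\theta)$, where $r$ is the distance from the base vertex and $\theta$ is positive towards the apex. Let $G$ be the map induced by $\Phi^2$.

From $(r,\theta)$, the particle reaches the base at a distance $R=r\cos\theta/\cos(\alpha+\theta)$ from that vertex, and leaves at the angle $\theta'=\sigma(\alpha+\theta)$. It then hits the same leg or the other leg, at
\[
r'=\frac{R\cos\theta'}{\cos(\alpha+\theta')}\qquad\text{or}\qquad r'=\frac{(2\cos\alpha-R)\cos\theta'}{\cos(\alpha-\theta')}.
\]
Invariant measures are carried by states with $\theta=\sigma\alpha+O(\sigma^2)$. For these, on each of the two branches,
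\begin{equation}\label{eq:tent}
r'=T(r)+tY(r)+O(\sigma^2),\qquad t=\sigma\alpha\tan\alpha.
\end{equation}
Here $T(r)=sr$ and $Y(r)=2sr$ on the left branch, while $T(r)=2-sr$ and $Y(r)=-2$ on the right branch. So $T$ is a tent map, with fixed point $y_*=2/(1+s)$. The slope $D(z)=\partial r'/\partial r$ is $\pm s+O(\sigma)$.

\emph{Choice of the triangle.} Put $y_k=T^k(1)$, $D_k^0=(T^k)'(1)$, and $J_k=\sum_{j<k}Y(y_j)/D^0_{j+1}$. We have $y_1=2-s$ and $|Y|\le2$. Hence, for $s$ close to $2$ and all $k\ge1$,
\[
J_k\ge\frac2s-\frac{2(2-s)}s-\frac2{s^2(s-1)}\ge\frac14.
\]

For $s$ in some interval $[s_0,2]$ on which this holds, the inverse branches of $T$ along the words $R$ and $RL$ map $[0.54,0.88]$ into itself, and the orbit segments involved stay uniformly away from $1/s$. Indeed, at $s=2$ the two images are $[0.56,0.73]$ and $[0.78,0.865]$, and the intermediate interval is $[0.27,0.44]$.

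Fix a sequence of blocks $R$ and $RL$ in which $RL$ occurs infinitely often but with density zero. It is the itinerary of a point $x(s)\in[0.54,0.88]$, which depends continuously on $s$. For large $m$, the intermediate value theorem gives $s\in(s_0,2)$ with $s^m(2-s)=x(s)$. Fix this $s$, so that $y_{m+1}=x(s)$.

The orbit $(y_k)$ stays away from $1/s$ and is not eventually periodic. So $P$ satisfies Condition~(*). Also, the empirical measures of $(y_k)$ converge to $\delta_{y_*}$.

\emph{A formula for the SRB measure.} The following is a version of Parry's formula for invariant densities. Let $\hat\mu$ be the $G$-invariant probability induced by $\mu_\sigma$ on the legs, and let $H_z$ be the length measure of $[r,1]\times\{\theta\}$. Both branches take the value $1$ at their common endpoint. Hence
\[
G_*H_z=\frac{H_{Gz}}{D(z)}-\frac{H_{G(1,\theta)}}{D(1,\theta)},
\]
where we put $1/D=0$ at that endpoint.

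Since $\mu_\sigma\in\BB$, we can write $\hat\mu=\int H_z\,d\omega(z)$ for a unique finite signed measure $\omega$ on $[0,1)\times\Theta$, namely $\omega=\partial_r\hat\mu$. Its marginal $\kappa$ on $\Theta$ is positive, because it is the limit of $h^{-1}\hat\mu((1-h,1)\times\cdot)$ as $h\to0$. Invariance and uniqueness give
\[
\omega=G_*(\omega/D)-G_*\bigl((\delta_1\otimes\kappa)/D\bigr).
\]
We solve this by a geometric series. For a Lipschitz function $\varphi(r)$, with $\Psi(r)=\int_r^1\varphi$, we get
\begin{equation}\label{eq:parry}
\hat\mu(\varphi)=\int S_\sigma\,d\kappa,\qquad S_\sigma(\theta)=-\sum_{k\ge1}\frac{\Psi(r_k)}{D_k}.
\end{equation}
Here $r_k$ is the first coordinate of $G^k(1,\theta)$, and $D_k$ is the product of the first $k$ slopes along this orbit. Taking $\varphi=1$ shows that $\kappa(\Theta)\ge1/C$.

The formula also holds for $\sigma=0$ and the probability $\hat\nu$ induced by $\nu$. Take
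\[
\varphi(r)=\int|y-y_*|\,d\hat\nu(y)-|r-y_*|.
\]
Then $\varphi(y_*)>0$ and $\hat\nu(\varphi)=0$. In particular, $S_0=0$.

\emph{The estimate.} Fix a small $c_0>0$, and let $k_\sigma$ be the largest $k$ with $\sigma s^k\le c_0$. By~\eqref{eq:tent} and induction, for $k\le k_\sigma$ the points $r_k$ and $y_k$ lie on the same branch, and $|r_k-y_k|\le C\sigma s^k$. Therefore
\[
r_{k+1}-y_{k+1}=T'(y_k)(r_k-y_k)+tY(y_k)+O(\sigma^2s^k),
\]
which gives $(r_k-y_k)/D_k^0=tJ_k+O(k\sigma^2)$.

In~\eqref{eq:parry}, the terms with $k>k_\sigma$ contribute $O(\sigma)$. In the other terms, replacing $D_k$ by $D_k^0$ costs $O(\sum k\sigma s^{-k})=O(\sigma)$. Linearizing $\Psi$ at $y_k$ costs $O(\sum_{k\le k_\sigma}\sigma^2s^k)=O(\sigma)$. Subtracting $S_0=0$, we obtain
\[
S_\sigma(\theta)=t\sum_{k=1}^{k_\sigma}J_k\varphi(y_k)+O(\sigma),
\]
uniformly for $\kappa$-almost all $\theta$. The averages of $J_k\varphi(y_k)$ tend to $\varphi(y_*)\lim J_k>0$. Hence $\hat\mu(\varphi)\ge c\,\sigma\log(1/\sigma)$ for small $\sigma$.

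Extend $\varphi$ to the base by the constant $\varphi(0)$. Both $\mu_\sigma$ and $\nu$ give mass $1/2$ to the base, so $\mu_\sigma(\varphi)-\nu(\varphi)=\hat\mu(\varphi)/2$. This proves Theorem~\ref{th:C}(1). \qed

\begin{remark}\label{re:sep}
Separation cannot be omitted from Theorem~\ref{th:A}(3). An isosceles obtuse triangle is not critical, because its loops would have equal lengths, contrary to~\eqref{eq:words}. So it has $\rho<1$. The return map to its base is a symmetric Lorenz map of slope $s$. This has two exact components for $s=\sqrt2$ and one for $s>\sqrt2$; see~\cite[Section~2.2]{Slap}. Thus $N=4$ at $s=\sqrt2$. Yet Theorem~\ref{th:A}(1), applied to nearby triangles with $s>\sqrt2$, gives arbitrarily small perturbations with only two Bernoulli components.
\end{remark}

\subsection{A hyperbolic pentagon without convergence}
Fix an acute angle $\alpha$ with $\sin^2\alpha<1/3$, for instance $\alpha=\pi/6$. Define $\beta\in(0,\alpha)$ by $\tan\beta=\sin\alpha$. Consider the points
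\begin{gather*}
p_0=(0,1),\qquad p_1=(-\sin\alpha,\,1-\cos\alpha),\\
p_2=(\sin\alpha\cos\alpha,\,\cos^2\alpha),\qquad p_3=(0,0),\qquad p_4=p_0.
\end{gather*}
Then $p_{k+1}-p_k=t_k\mathbf u_k$, where $(t_0,t_1,t_2,t_3)=(1,1/\cos\beta,\cos\alpha,1)$ and
\[
\mathbf u_0=\mathbf u_2=-(\sin\alpha,\cos\alpha),\quad\mathbf u_1=\bigl(\sin(\alpha+\beta),\cos(\alpha+\beta)\bigr),\quad\mathbf u_3=(0,1).
\]
Let $P$ be the intersection of the half-planes $\mathbf u_k\cdot(z-p_k)\ge0$ for $k=0,1,3$ and their mirror images in the vertical axis. Substitution shows that $p_0$ is the top vertex, and that $p_1,p_2,p_3$ lie in the interiors of the lower left, upper right and bottom sides. So $P$ is a convex pentagon, and it has no parallel sides.

The closed path $p_0p_1p_2p_3p_0$ is a chain, and so is its mirror image. The angles of incidence at $p_1,p_2,p_3,p_4$ are $\phi_1=\phi_2=\beta$ and $\phi_3=\phi_4=\alpha$. Each loop has weight $1/a$, where
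\[
a=\frac1{\cos^2\alpha\cos^2\beta}=\frac{1+\sin^2\alpha}{1-\sin^2\alpha}<2.
\]
In particular, $\rho(P)\ge(2/a)^{1/4}>1$.

Orient all sides and outgoing angles towards the right. Consider a flight that leaves the bottom side with angle less than $\sigma\pi/2$ in absolute value, and lands at a signed distance $\xi_0=O(\sigma)$ from $p_0$. Suppose that $\xi_0>0$. The orbit then hits the boundary at signed distances $\xi_k$ from $p_k$. Its outgoing angles $\theta_0,\dots,\theta_3$ are $-\sigma\alpha,\sigma\beta,\sigma\beta,-\sigma\alpha$, up to $O(\sigma^2)$, and
\[
\xi_{k+1}=\frac{\xi_k+t_k\theta_k}{\cos\phi_{k+1}}+O(\sigma^2).
\]
Compose these four relations, and use the symmetry when $\xi_0<0$. We get
\[
\xi_4=a\xi_0-b\sigma\operatorname{sgn}\xi_0+O(\sigma^2),\qquad b=a(1+\cos\alpha\cos^2\beta)(\alpha-\beta)>0.
\]
Since $a<2$, we can choose $R$ with $b<R<b/(a-1)$. For small $\sigma$, the inequality $0<|\xi_0|<R\sigma$ then implies $|\xi_4|<R\sigma$. So a set of positive volume has all its forward orbits within $O(\sigma)$ of the states $(p_k,0)$ and their mirror images.

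By~\cite[Theorem~1.1]{Finite}, for a polygon without parallel sides facing each other and a $C^2$ contracting law with $f'>0$, the basins of the ergodic SRB measures cover a set of full volume. One of these basins meets the trapped set. The corresponding measure is supported within $O(\sigma)$ of the finite set above. This proves Theorem~\ref{th:C}(2). \qed

\begin{thebibliography}{99}

\bibitem{AS} A.~Arbieto and D.~Smania, \emph{Transfer operators and atomic decomposition}, preprint (2019). See also D.~Smania, \emph{Transfer operators, atomic decomposition and the Bestiary}, arXiv:1903.06976.

\bibitem{Ba} V.~Baladi, \emph{On the susceptibility function of piecewise expanding interval maps}, Comm. Math. Phys. \textbf{275} (2007), 839--859.

\bibitem{BK} P.~B\'alint and \'A.~Kom\'alovics, \emph{ACIM instability of piecewise expanding maps through the lens of metastability}, arXiv:2609.11704.

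\bibitem{BG} A.~Boyarsky and P.~G\'ora, \emph{Laws of Chaos}, Birkh\"auser, 1997.

\bibitem{CM} N.~Chernov and R.~Markarian, \emph{Chaotic Billiards}, American Mathematical Society, 2006.

\bibitem{CD} H.-F.~Cui and Y.-M.~Ding, \emph{Renormalization and conjugacy of piecewise linear Lorenz maps}, arXiv:0906.3131.

\bibitem{LS} A.~de~Lima and D.~Smania, \emph{Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps}, arXiv:1503.01423.

\bibitem{Source} G.~Del Magno, J.~Lopes Dias, P.~Duarte and J.~P.~Gaiv\~ao, \emph{Hyperbolic polygonal billiards close to 1-dimensional piecewise expanding maps}, arXiv:1501.03697.

\bibitem{Slap} G.~Del Magno, J.~Lopes Dias, P.~Duarte and J.~P.~Gaiv\~ao, \emph{Ergodicity of polygonal slap maps}, Nonlinearity \textbf{27} (2014), 1969--1983.

\bibitem{Finite} G.~Del Magno, J.~Lopes Dias, P.~Duarte and J.~P.~Gaiv\~ao, \emph{Hyperbolic polygonal billiards with finitely many ergodic SRB measures}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1507.06250.

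\bibitem{Attr} G.~Del Magno, J.~Lopes Dias, P.~Duarte and J.~P.~Gaiv\~ao, \emph{On the attractor of piecewise expanding maps of the interval}, arXiv:1711.06554.

\bibitem{SRB} G.~Del Magno, J.~Lopes Dias, P.~Duarte, J.~P.~Gaiv\~ao and D.~Pinheiro, \emph{SRB measures for polygonal billiards with contracting reflection laws}, Comm. Math. Phys. \textbf{329} (2014), 687--723.

\bibitem{De} M.~F.~Demers, \emph{A gentle introduction to anisotropic Banach spaces}, arXiv:1809.10785.

\bibitem{DL} M.~F.~Demers and C.~Liverani, \emph{Stability of statistical properties in two-dimensional piecewise hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4777--4814.

\bibitem{FO} N.~A.~Friedman and D.~S.~Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. \textbf{5} (1970), 365--394.

\bibitem{HK} F.~Hofbauer and G.~Keller, \emph{Ergodic properties of invariant measures for piecewise monotonic transformations}, Math. Z. \textbf{180} (1982), 119--140.

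\bibitem{Ke} G.~Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. \textbf{94} (1982), 313--333.

\bibitem{MPS} R.~Markarian, E.~Pujals and M.~Sambarino, \emph{Pinball billiards with dominated splitting}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1757--1786.

\bibitem{Nu} R.~D.~Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. \textbf{37} (1970), 473--478.

\bibitem{Pe} Ya.~B.~Pesin, \emph{Dynamical systems with generalized hyperbolic attractors: hyperbolic, ergodic and topological properties}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 123--151.

\end{thebibliography}

\end{document}
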